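\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title[Coupled Ding stability and coupled K\"ahler--Einstein metrics]{A short proof of the Yau--Tian--Donaldson correspondence for coupled K\"ahler--Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
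\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Ding}{\operatorname{Ding}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\acp}{\alpha_{\mathrm{bc}}^{\mathrm{cp}}}
\newcommand{\dred}{\delta_{\T}^{\mathrm{red}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\begin{abstract}
Fujita and Hashimoto proved that a Fano manifold carries coupled K\"ahler--Einstein metrics exactly when it is reduced uniformly coupled Ding stable, and expressed this condition by a stability threshold. We give a short proof of their theorem, with no restriction on the automorphism group. It uses neither non-Archimedean pluripotential theory nor maximal geodesic rays.
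\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{section:intro}

Let $X$ be a complex Fano manifold, and suppose that $-K_X$ is $\Q$-linearly equivalent to a sum $L_1+\cdots+L_k$ of ample $\Q$-divisors. A tuple of K\"ahler forms $\omega_i\in c_1(L_i)$ is a \emph{coupled K\"ahler--Einstein metric} (cKE metric) if
\[
\Ric\omega_i=\omega_1+\cdots+\omega_k\qquad(1\leq i\leq k).
\]
The notion is due to Hultgren and Witt Nystr\"om \cite{HWN}, who predicted an algebraic criterion for existence. Hashimoto \cite{Has} proposed to test stability with a separate degeneration for each $L_i$, and Zhang \cite{Zh} gave a sufficient condition when $\Aut(X)$ is finite. The general case was settled by Fujita and Hashimoto \cite{FH}, extending the work of Li \cite{Li} for $k=1$. Their proof is surveyed in \cite{Fut}; see \cite{AN,FS} for later work on related functionals.

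This article gives a shorter proof of their result. The definitions are recalled in \S\ref{section:torus}.

\begin{thm}[{\cite[Theorem 1.1]{FH}}]\label{theorem:main}
Let $X$ and $L_1,\dots,L_k$ be as above. Let $\T$ be a maximal torus of the identity component $\Aut_0(X)$, and $\T_r$ its maximal compact subgroup. The following conditions are equivalent.
\begin{enumerate}
\item $(X;\{L_i\})$ is $\T$-reduced uniformly coupled Ding stable.
\item The coupled $\T$-Futaki characters vanish and $\dred(X;\{L_i\})>1$.
\item There is a $\T_r$-invariant cKE metric in $(c_1(L_i))_{i=1}^k$.
\end{enumerate}
\end{thm}

As in \cite{FH}, the theorem splits into an algebraic and an analytic statement. We prove them in \S\ref{section:delta} and \S\ref{section:cKE} respectively.

\begin{thm}\label{theorem:algebraic}
Let $(X,\Delta)$ be a log Fano pair over an algebraically closed field of characteristic zero, with $-(K_X+\Delta)\sim_\Q\sum_iL_i$ for ample $\Q$-line bundles $L_i$, and let $\T\subset\Aut(X,\Delta)$ be a torus. Then $(X,\Delta;\{L_i\})$ is $\T$-reduced uniformly coupled Ding stable if and only if its coupled $\T$-Futaki characters vanish and $\dred(X,\Delta;\{L_i\})>1$.
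\end{thm}

\begin{thm}\label{theorem:analytic}
Conditions \textup{(1)} and \textup{(3)} of Theorem \ref{theorem:main} are equivalent.
\end{thm}

Let us explain the simplification. The coupled Ding functional has the form $\rL-\rE$. When the Futaki characters vanish, the reduced $J$-functional is $\rM-\rE$ up to a bounded error, where $\rM(\phi)$ is the infimum of $\sum_i\sup_X\phi_i$ over the $\T$-orbit of $\phi$. Coercivity therefore reads
\[
\rL\geq(1-\varepsilon)\rE+\varepsilon\rM-C.
\]
The right hand side is \emph{non-decreasing and upper semicontinuous} in $\phi$. To pass from a failure of this inequality to destabilizing test configurations, one takes geodesics, then a weak limit, then an algebraic approximation. The first and third operations increase the potentials, up to a constant, and semicontinuity handles the second. So a lower bound for $\rM$ survives all three.

This replaces the maximal geodesic rays, their twists, the non-Archimedean metrics of finite energy and the convergence of their reduced $J$-norms in \cite[\S\S5, 8]{FH}. The term $\rL$ is controlled by Jensen's inequality, in place of the valuative criterion of integrability. The same weak limit also gives the converse implication. On the algebraic side, we compare test configurations directly with valuations, and need neither sums of filtrations nor their Ding invariants \cite[\S\S4, 6]{FH}.

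Many of the ideas come from earlier work. Approximating a destabilizing ray by test configurations is the strategy of Berman--Boucksom--Jonsson \cite{BBJ}, made equivariant by Hisamoto \cite{His} and Li \cite{Li}. Obtaining the ray as a weak limit, without the K-energy, is due to Darvas--Zhang \cite{DZ} and is also used in \cite{FH}. Our estimate of $\rL$ is a variant of the H\"older arguments in \cite{DK,Zh}. Deducing coercivity from uniqueness is the principle of Darvas--Rubinstein \cite{DR}. Twists of valuations are used as in \cite{Li,XZ,Xu}, and the algebraic form of the rearrangement above already occurs in the computations of \cite[\S\S6--7]{FH}.

Only definitions are taken from \cite{FH}. The only results on cKE metrics that we quote are the regularity, uniqueness and reductivity theorems of \cite{HWN}, stated in Theorem \ref{theorem:HWN}.

\section{Torus actions and test configurations}\label{section:torus}

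In this section and the next, $(X,\Delta)$, $L_i$ and $\T$ are as in Theorem \ref{theorem:algebraic}, and $n=\dim X$. We linearize the $L_i$ so that their sum is $-(K_X+\Delta)$ with its standard $\T$-linearization. Put $N:=\Hom(\G_m,\T)$, $N_\R:=N\otimes\R$ and $R^i_m:=H^0(X,mL_i)$. The degree $m$ is always a positive multiple of a fixed sufficiently divisible $r$, so that $mL_i$ is very ample and $R^i_m$ generates $\bigoplus_lR^i_{lm}$. An \emph{eigensection} is a nonzero $\T$-eigenvector in some $R^i_m$.

A \emph{filtration} means a $\T$-invariant, linearly bounded, multiplicative filtration $\sF$ of such a section ring. In each degree $m$ there is a basis of eigensections $s_j$, of weights $\alpha_j$, and there are \emph{jumping numbers} $\lambda_j\in\R$, such that $\sF^xR^i_m$ is spanned by the $s_j$ with $\lambda_j\geq x$. As $m\to\infty$, the mean and the maximum of the $\lambda_j/m$ have limits $S(\sF)$ and $\lambda_{\max}(\sF)$. The mean of the $\alpha_j/m$ has a limit $\alpha_{\mathrm{bc}}^{L_i}$. See \cite[\S2.2, \S3.1]{Xu}. If $\sF_{(m)}$ denotes the filtration of $\bigoplus_lR^i_{lm}$ generated by the restriction of $\sF$ to $R^i_m$, then by \cite[Theorem 3.58]{Xu},
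\begin{equation}\label{eq:approx}
\lim_{m\to\infty}S(\sF_{(m)})=S(\sF).
\end{equation}

The \emph{$c$-shift} of $\sF$ is obtained by replacing $\lambda_j$ with $\lambda_j+mc$. For $\xi\in N_\R$, the \emph{twist} $\sF_\xi$ is obtained by replacing $\lambda_j$ with $\lambda_j+\langle\alpha_j,\xi\rangle$. Thus
\begin{equation}\label{eq:S-twist}
S(\sF_\xi)=S(\sF)+\langle\alpha_{\mathrm{bc}}^{L_i},\xi\rangle.
\end{equation}

Write $A:=A_{X,\Delta}$ for the log discrepancy. Let $\Val^\T$ be the set of $\T$-invariant valuations $v$ with $A(v)<\infty$, including the trivial one. Each $v\in\Val^\T$ defines filtrations $\sF^i_v$ by the subspaces $\{s\in R^i_m\mid v(s)\geq x\}$. We set
\[
S(v):=\sum_iS(\sF^i_v),\qquad T(v):=\sum_i\lambda_{\max}(\sF^i_v).
\]
Note that $T(v)>0$ unless $v$ is trivial.

The group $N_\R$ acts on $\Val^\T$ by twists $v\mapsto v_\xi$, where $v_\xi(f)=v(f)+\langle\alpha,\xi\rangle$ for every rational eigenfunction $f$ of weight $\alpha$. The twist of the trivial valuation is denoted by $\wt_\xi$; it is nontrivial for $\xi\neq0$. For a nonzero section $s$ of $-m(K_X+\Delta)$ of weight $\alpha$, we have by \cite[Lemma 6.22]{Xu}
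\begin{equation}\label{eq:A-twist}
v_\xi(s)=v(s)+\langle\alpha,\xi\rangle+m\bigl(A(v_\xi)-A(v)\bigr).
\end{equation}

\begin{definition}[{\cite[\S\S6--7]{FH}}]
The \emph{coupled $\T$-Futaki characters vanish} if $\acp:=\sum_i\alpha_{\mathrm{bc}}^{L_i}$ is zero. The \emph{$\T$-reduced coupled stability threshold} is
\[
\dred(X,\Delta;\{L_i\}):=\inf_v\sup_{\xi\in N_\R}\frac{A(v_\xi)}{S(v_\xi)},
\]
where $v$ runs over $\Val^\T\setminus\{\wt_\zeta\mid\zeta\in N_\R\}$, and $\inf\emptyset=\infty$.
\end{definition}

\begin{lemma}\label{lemma:valuation}
Let $v\in\Val^\T$ and $\xi\in N_\R$.
\begin{enumerate}
\item There are $c_i\in\R$ with $\sum_ic_i=A(v_\xi)-A(v)$ such that $\sF^i_{v_\xi}$ is the $c_i$-shift of $(\sF^i_v)_\xi$.
\item With $\kappa:=2^{-n-1}$, we have $\kappa T(v)\leq S(v)\leq(1-\kappa)T(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For eigensections $s\in R^i_m$ and $s'\in R^i_{m'}$, the quotient $s^{m'}/s'^m$ is a rational eigenfunction. Hence
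\[
c_i:=\tfrac1m\bigl(v_\xi(s)-v(s)-\langle\alpha,\xi\rangle\bigr),
\]
where $\alpha$ is the weight of $s$, depends on neither $s$ nor $m$. To compute $\sum_ic_i$, apply \eqref{eq:A-twist} to a product of eigensections of $mL_1,\dots,mL_k$.

(2) Sharper constants are known (cf.\ \cite{BlJ,Fuj}), but the following argument suffices. Fix $i$ and put $T_i:=\lambda_{\max}(\sF^i_v)$, so that $0\leq v\leq mT_i$ on $R^i_m\setminus\{0\}$. Let $0\neq s\in R^i_m$. On the nonzero elements of $sR^i_m\subset R^i_{2m}$, the values of $v$ lie between $v(s)$ and $v(s)+mT_i$. So at least $\dim R^i_m$ of the jumping numbers in degree $2m$ are $\geq v(s)$, and at least as many are $\leq v(s)+mT_i$. Moreover $\dim R^i_m/\dim R^i_{2m}\to2^{-n}$. Taking $v(s)$ maximal gives $S(\sF^i_v)\geq\kappa T_i$, and taking $v(s)=0$ gives $S(\sF^i_v)\leq(1-\kappa)T_i$.
\end{proof}

By a \emph{configuration} we mean a $k$-tuple of $\T$-equivariant ample test configurations $(\sX_i,\sL_i)/\A^1_\tau$ of the $(X,L_i)$, possibly non-normal. It determines filtrations $\sF_i$ by $H^0(\sX_i,m\sL_i)=\bigoplus_{\lambda\in\Z}\tau^{-\lambda}\sF_i^\lambda R^i_m$. Its \emph{normalized sum} $(\sX,\sL)$ is the normalization of the closure of the diagonal $X\times\G_m$ in $\sX_1\times_{\A^1}\cdots\times_{\A^1}\sX_k$, polarized by the sum of the pullbacks of the $\sL_i$. Bars denote the compactifications over $\pr^1$ that are trivial at infinity.

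\begin{definition}[{\cite[\S6]{FH}}]
Given a configuration, let $\sD$ be the $\Q$-divisor supported on $\sX_0$ with $\sD\sim_\Q-\bar\sL-K_{\bar\sX/\pr^1}-\Delta_{\bar\sX}$. Set
\[
\bL:=\lct(\sX,\Delta_\sX+\sD;\sX_0)-1,\qquad
\bE:=\sum_i\frac{(\bar\sL_i^{\,n+1})}{(n+1)(L_i^n)}=\sum_iS(\sF_i),
\]
the last equality being \cite[Lemma 3.35]{Xu}. The \emph{coupled Ding invariant} and the \emph{reduced coupled $J$-norm} are
\[
\Ding:=\bL-\bE,\qquad
\bJ^{\mathrm{cp}}_\T:=\inf_{\xi\in N_\R}\sum_i\bigl(\lambda_{\max}(\sF_{i,\xi})-S(\sF_{i,\xi})\bigr)\geq0.
\]
We call $(X,\Delta;\{L_i\})$ \emph{$\T$-reduced uniformly coupled Ding stable}, or \emph{stable} for short, if there is $\varepsilon>0$ such that $\Ding\geq\varepsilon\bJ^{\mathrm{cp}}_\T$ for all configurations.
\end{definition}

For sufficiently divisible $m$, the algebra $\bigoplus_lH^0(\sX_i,lm\sL_i)$ is generated over the polynomial ring in $\tau$ by elements $\tau^{-\lambda_{ij}}s_{ij}$. Here $\lambda_{ij}\in\Z$, and $(s_{ij})_j$ is a basis of $R^i_m$ of eigensections, whose weights we denote by $\alpha_{ij}$. Conversely, any such bases and integers define a configuration, by taking the Proj of the algebras they generate. We say that it is \emph{presented} by $(s_{ij},\lambda_{ij})$. Since $\sF_i$ is then generated in degree $m$, we have
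\begin{equation}\label{eq:g}
g(\xi):=\sum_i\lambda_{\max}(\sF_{i,\xi})=\frac1m\sum_i\max_j\bigl(\lambda_{ij}+\langle\alpha_{ij},\xi\rangle\bigr).
\end{equation}
We set
\[
\bM:=\inf_{\xi\in N_\R}g(\xi),\qquad
\varphi_i(v):=\frac1m\max_j\bigl(\lambda_{ij}-v(s_{ij})\bigr).
\]

\begin{lemma}\label{lemma:L}
We have $\bL=\min_{v\in\Val^\T}\bigl(A(v)+\sum_i\varphi_i(v)\bigr)$.
\end{lemma}

\begin{proof}
The sections $\tau^{-\lambda_{ij}}s_{ij}$ generate $m\sL_i$. Hence $\sum_i\varphi_i(v)$ is the value of the Gauss extension of $v$ on the difference between $\sL$ and the trivial test configuration. By \cite[Proposition 7.29]{BHJ}, $\bL$ is therefore the infimum of $F:=A+\sum_i\varphi_i$ over the divisorial valuations and the trivial one.

Take a $\T$-equivariant log resolution of $(X,\Delta+\sum_{i,j}\operatorname{div}s_{ij})$. Its monomial valuations are $\T$-invariant and form a finite union of cones, whose rational points are divisorial or trivial. Retraction onto these cones preserves each $v(s_{ij})$ and does not increase $A$ \cite[\S\S4--5]{JM}. On each cone, the $\varphi_i$ are continuous and bounded, and $A$ is linear and positive away from the origin. So $F$ attains its minimum over all valuations on one of the cones, and this minimum is $\bL$.
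\end{proof}

\begin{lemma}\label{lemma:stable}
Stability holds if and only if $\acp=0$ and there is $\varepsilon\in(0,1)$ such that every configuration satisfies
\begin{equation}\label{eq:stable}
\bL\geq(1-\varepsilon)\bE+\varepsilon\bM.
\end{equation}
\end{lemma}

\begin{proof}
If $\acp=0$, then $\bJ^{\mathrm{cp}}_\T=\bM-\bE$ by \eqref{eq:S-twist}. It remains to see that stability forces $\acp=0$. For $\xi\in N$, consider the configuration with $\lambda_{ij}=\langle\alpha_{ij},\xi\rangle$. It has $\bE=\langle\acp,\xi\rangle$. Lemma \ref{lemma:valuation}(1) for the trivial valuation gives $\sum_i\varphi_i(\wt_\xi)=-A(\wt_\xi)$, so $\bL\leq0$. Stability thus implies $\langle\acp,\xi\rangle\leq0$ for all $\xi\in N$.
\end{proof}

\section{The coupled stability threshold}\label{section:delta}

This section contains the algebraic half of the proof.

\begin{proof}[Proof of Theorem \ref{theorem:algebraic}]
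By Lemma \ref{lemma:stable}, we may assume $\acp=0$. For $v\in\Val^\T$ put $g_v(\xi):=\sum_i\lambda_{\max}((\sF^i_v)_\xi)$. By Lemma \ref{lemma:valuation}(1) and \eqref{eq:S-twist},
\begin{equation}\label{eq:three}
A(v_\xi)-A(v)=S(v_\xi)-S(v)=T(v_\xi)-g_v(\xi).
\end{equation}
Consequently
\begin{equation}\label{eq:key}
A(v)-(1-\varepsilon)S(v)-\varepsilon g_v(\xi)
=A(v_\xi)-S(v_\xi)-\varepsilon\bigl(T(v_\xi)-S(v_\xi)\bigr).
\end{equation}

Suppose that $\dred>\delta>1$, and take $\varepsilon\in(0,1)$ with $\varepsilon\leq\kappa(\delta-1)$. Given a configuration, let $v$ attain the minimum in Lemma \ref{lemma:L}. There is $\xi$ with $A(v_\xi)\geq\delta S(v_\xi)$: if $v=\wt_\zeta$ take $\xi=-\zeta$, and otherwise use the definition of $\dred$. For this $\xi$, the right hand side of \eqref{eq:key} is nonnegative by Lemma \ref{lemma:valuation}(2). Since $\lambda_{ij}\leq v(s_{ij})+m\varphi_i(v)$, the filtration $\sF_i$ is contained in the $\varphi_i(v)$-shift of $\sF^i_v$. As $\sum_i\varphi_i(v)=\bL-A(v)$, we get
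\[
\bE\leq S(v)+\bL-A(v),\qquad \bM\leq g_v(\xi)+\bL-A(v).
\]
So $\bL-(1-\varepsilon)\bE-\varepsilon\bM$ is at least the left hand side of \eqref{eq:key}, and \eqref{eq:stable} holds.

Conversely, assume \eqref{eq:stable}, and let $v\in\Val^\T$ be different from every $\wt_\zeta$. Let $\sG_i$ be obtained from $\sF^i_v$ by rounding down the jumping numbers. For $m=2^lr$, choose bases $(s_{ij})_j$ of eigensections compatible with $\sF^i_v$, and put $\lambda_{ij}:=\lfloor v(s_{ij})\rfloor$. They present a configuration with filtrations $(\sG_i)_{(m)}$, whose invariants we denote by $\bL_m,\bE_m,\bM_m,g_m$. Since $\varphi_i(v)\leq0$, we have $\bL_m\leq A(v)$. By \eqref{eq:approx}, $\bE_m\to S(v)$.

The functions $g_m$ converge pointwise to $g_v$, and squaring sections shows that $g_m\leq g_{2m}$. They have compact sublevel sets. Indeed, by \eqref{eq:g}, $g_m$ is bounded below by the continuous, positively homogeneous function $g_{\wt_0}$, and by \eqref{eq:three},
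\[
g_{\wt_0}(\xi)=T(\wt_\xi)-S(\wt_\xi)\geq\kappa T(\wt_\xi)>0\qquad(\xi\neq0).
\]
Put $b:=\lim_m\bM_m\leq g_v(0)$. The sets $\{g_m\leq b\}$ are nonempty, compact and decreasing, so they have a common point $\xi$, and $g_v(\xi)\leq b$. Letting $m\to\infty$ in \eqref{eq:stable}, we find that \eqref{eq:key} is nonnegative for this $\xi$. Lemma \ref{lemma:valuation}(2) then gives $A(v_\xi)\geq(1+\varepsilon\kappa)S(v_\xi)$. As $v_\xi$ is nontrivial, $S(v_\xi)>0$. Hence $\dred\geq1+\varepsilon\kappa$.
\end{proof}

\section{The coupled Ding functional}\label{section:functional}

From now on we are in the setting of Theorem \ref{theorem:main}. We use basic pluripotential theory as in \cite{GZ}, with $dd^c=\sqrt{-1}\partial\bar\partial/2\pi$.

Choose $\T_r$-invariant hermitian metrics $h_i$ on $L_i$ with K\"ahler curvature forms $\theta_i$. Their product defines a volume form $\mu$ with $\Ric\mu=\sum_i\theta_i$, and we scale them so that $\mu(X)=1$. For a bounded $\theta_i$-psh function $u$, put
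\[
\MA_i(u):=\frac{(\theta_i+dd^cu)^n}{(L_i^n)},\qquad
\rE_i(u):=\sum_{j=0}^n\int_X\frac{u\,(\theta_i+dd^cu)^j\wedge\theta_i^{n-j}}{(n+1)(L_i^n)}.
\]
By decreasing limits, $\rE_i$ extends to a non-decreasing, concave, $L^1$-upper semicontinuous functional on all $\theta_i$-psh functions. The operator $\MA_i$ extends to those with $\rE_i>-\infty$. We write $P_i(f)$ for the largest $\theta_i$-psh function below $f$.

Let $\sE$ be the set of tuples $\phi=(\phi_1,\dots,\phi_k)$ of $\T_r$-invariant $\theta_i$-psh functions with $\rE_i(\phi_i)>-\infty$, endowed with the $L^1$-topology. Through the linearizations, $\T$ acts on the metrics $h_ie^{-\phi_i}$, and hence on $\sE$. We write this action as $\sigma\cdot\phi$.

\begin{definition}
For $\phi\in\sE$, set
\begin{gather*}
\rL(\phi):=-\log\int_Xe^{-\sum_i\phi_i}d\mu,\qquad
\rE(\phi):=\sum_i\rE_i(\phi_i),\\
\rM(\phi):=\inf_{\sigma\in\T}\sum_i\sup_X(\sigma\cdot\phi)_i.
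\end{gather*}
The \emph{coupled Ding functional} of \cite{HWN} is $\rD:=\rL-\rE$. We call $\rD$ \emph{coercive} if $\acp=0$ and, for some $\varepsilon\in(0,1)$ and $C>0$,
\begin{equation}\label{eq:coercive}
\rL\geq(1-\varepsilon)\rE+\varepsilon\rM-C\quad\text{on }\sE.
\end{equation}
We call $\phi$ \emph{normalized} if $\sup_X\phi_i=0$ for all $i$, and \emph{centered} if in addition $\rM(\phi)\geq-1$.
\end{definition}

Each of $\rL$, $\rE$ and $\rM$ is non-decreasing, and grows by $\sum_ic_i$ when constants $c_i$ are added to the $\phi_i$. The functional $\rM$ is $\T$-invariant by definition. So is $\rL$, because $\T$ acts on $e^{-\sum_i\phi_i}\mu$ by push-forward. It follows that $\rM\geq\rL$, and $\rL$ is finite by the next lemma. Hence any $\phi$ becomes centered after applying an element of $\T$ and adding constants.

The inequality below is due to Berman--Berndtsson \cite{BB}. We include a proof by the envelope method of \cite{DGL}.

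\begin{lemma}\label{lemma:MT}
For every $p\geq1$ there is $C_p>0$ such that all normalized $\phi\in\sE$ satisfy
\begin{equation}\label{eq:MT}
\log\int_Xe^{-p\sum_i\phi_i}d\mu\leq C_p\bigl(1-\rE(\phi)\bigr).
\end{equation}
For $c\geq0$, the set $\sE_c$ of normalized $\phi$ with $\rE(\phi)\geq-c$ is compact. On it, $\rL$ is continuous, while $\rE$ and $\rM$ are upper semicontinuous.
\end{lemma}

\begin{proof}
Let $u\leq0$ be smooth and $\theta_i$-psh, let $b\geq1$, and put $w:=P_i(bu)$. The measure $\MA_i(w)$ is carried by $\{w=bu\}$. Since $w/b$ is $\theta_i$-psh and lies below $u$, on this set we have $b^{-n}\MA_i(w)\leq\MA_i(w/b)\leq\MA_i(u)$. Therefore
\[
\sup_Xw\geq\int_Xw\MA_i(w)\geq b^{n+1}\int_Xu\MA_i(u)\geq(n+1)b^{n+1}\rE_i(u).
\]
By the uniform Skoda theorem, there are $\gamma,C>0$, depending only on $\theta_i$ and $\mu$, with
\[
\int_Xe^{-\gamma bu}d\mu\leq\int_Xe^{-\gamma w}d\mu\leq Ce^{-\gamma\sup_Xw}\leq Ce^{-\gamma(n+1)b^{n+1}\rE_i(u)}.
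\]
The outer inequality extends to nonsmooth $u$ by decreasing regularization. Taking $\gamma b\geq kp$ and using H\"older's inequality, we get \eqref{eq:MT}.

The supremum is $L^1$-continuous on $\theta_i$-psh functions, so $\rM$ is upper semicontinuous. The set $\sE_c$ is closed in the compact set of tuples of $\theta_i$-psh functions with supremum zero. On $\sE_c$, the functions $e^{-\sum_i\phi_i}$ are bounded in $L^2$ by \eqref{eq:MT}, hence uniformly integrable. This gives the continuity of $\rL$.
\end{proof}

To a configuration presented by $(s_{ij},\lambda_{ij})$ we attach the path $\psi_t\in\sE$ given by
\begin{equation}\label{eq:FS}
\psi_{i,t}:=\frac1m\log\sum_je^{t\lambda_{ij}}|s_{ij}|^2,\qquad t\geq0.
\end{equation}
Here and below, sections of $mL_i$ are measured with $h_i^m$, and $t=-\log|\tau|^2$ for $\tau$ in the unit disc $\D$. For $\xi\in N_\R$, let $\sigma_\xi\in\T$ be the element which multiplies sections of weight $\alpha$ by $e^{\langle\alpha,\xi\rangle/2}$. These elements represent $\T/\T_r$.

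\begin{lemma}\label{lemma:slope}
\begin{enumerate}
\item As $t\to\infty$, the quotients $\rL(\psi_t)/t$, $\rE(\psi_t)/t$ and $\rM(\psi_t)/t$ tend to $\bL$, $\bE$ and $\bM$ respectively.
\item For $\phi\in\sE$ and $\xi\in N_\R$, we have $\rE(\sigma_\xi\cdot\phi)=\rE(\phi)+\langle\acp,\xi\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The path $\psi_{i,t}$ is the restriction of a Fubini--Study metric on $\sL_i$, so $\sum_i\psi_{i,t}$ comes from a smooth semipositive metric on $\sL$. The first two limits are thus the usual slope formulas for a single test configuration \cite{Bm}, \cite[Theorems 3.6 and 3.7]{BHJ2}, applied to $(\sX,\sL)$ and to the $(\sX_i,\sL_i)$.

The element $\sigma_\xi$ changes $t\lambda_{ij}$ into $t\lambda_{ij}+\langle\alpha_{ij},\xi\rangle$ in \eqref{eq:FS}. By \eqref{eq:g}, we get $\sum_i\sup_X(\sigma_\xi\cdot\psi_t)_i=tg(\xi/t)+O(1)$, uniformly in $t>0$ and $\xi$. So $\rM(\psi_t)=t\bM+O(1)$.

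(2) By the cocycle formula for $\rE_i$, the difference $\rE(\phi)-\rE(\phi')$ does not change when $\sigma\in\T$ is applied to both arguments. Thus $\rE(\sigma_\xi\cdot\phi)-\rE(\phi)$ is independent of $\phi$. It is additive and continuous in $\xi$, hence linear. For $\xi\in N$, we compute it by applying (1) to $\lambda_{ij}=\langle\alpha_{ij},\xi\rangle$, for which $\psi_t=\sigma_{t\xi}\cdot\psi_0$ and $\bE=\langle\acp,\xi\rangle$.
\end{proof}

We recall the facts on geodesics that we need. Let $\phi\in\sE$ be bounded and $\ell>0$. Let $\phi_{i,t}$ be the envelope of the $\theta_i$-psh functions on $X\times\{\tau\mid0<t<\ell\}$ with boundary values at most $0$ at $t=0$ and at most $\phi_i$ at $t=\ell$. By construction it is invariant under $\T_r$ and rotations of $\tau$. It is convex and uniformly Lipschitz in $t$, and attains these boundary values \cite[\S2.2]{Bn}. We call $(\phi_t)_{0\leq t\leq\ell}$ the \emph{geodesic} from $0$ to $\phi$.

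Along it, $\rE$ is affine \cite[Proposition 6.2]{BBGZ}. Since $\sum_i\phi_{i,t}$ is a psh family of metrics on $-K_X$, Berndtsson's theorem \cite[Theorem 1.1]{Bn} says that $\rL$ is convex. Thus
\begin{equation}\label{eq:geodesic}
\rE(\phi_t)=\frac t\ell\rE(\phi),\qquad\rL(\phi_t)\leq\frac t\ell\rL(\phi).
\end{equation}

\begin{proposition}[{cf.\ \cite[Theorem 5.3]{DZ}}]\label{proposition:ray}
Assume that $\acp=0$ and that $\rD$ is not coercive. Then there are $\theta_i$-psh functions $\Phi_i\leq0$ on $X\times\D$, invariant under $\T_r$ and rotations of $\D$, with the following property. For almost every $t>0$, the slice $\phi_t:=(\Phi_i(\cdot,e^{-t/2}))_i$ is a normalized element of $\sE$, and
\begin{equation}\label{eq:ray}
\rL(\phi_t)\leq-t,\qquad\rE(\phi_t)\geq-t,\qquad\rM(\phi_t)\geq-1.
\end{equation}
\end{proposition}

\begin{proof}
For each integer $q\geq2$ there is $\phi^q\in\sE$ with
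\[
\rL(\phi^q)<\bigl(1-\tfrac1q\bigr)\rE(\phi^q)+\tfrac1q\rM(\phi^q)-q.
\]
The inequality persists if each $\phi^q_i$ is replaced by $\max(\phi^q_i,-c)$ with $c\gg0$. It is also unaffected by constants and, by Lemma \ref{lemma:slope}(2), by $\T$. So we may take $\phi^q$ bounded and centered. Put $\ell_q:=-\rE(\phi^q)\geq0$. By \eqref{eq:MT} and $\rM(\phi^q)\leq0$,
\[
-C_1(1+\ell_q)\leq\rL(\phi^q)<-\bigl(1-\tfrac1q\bigr)\ell_q-q.
\]
In particular $\ell_q\to\infty$.

Let $(\phi^q_t)_{0\leq t\leq\ell_q}$ be the geodesic from $0$ to $\phi^q$. The constant path $\phi^q_i$ competes in the envelope, so $\phi^q\leq\phi^q_t\leq0$. Since $\rM$ is non-decreasing, \emph{every $\phi^q_t$ is centered}. By \eqref{eq:geodesic},
\[
\rE(\phi^q_t)=-t,\qquad\rL(\phi^q_t)\leq-\bigl(1-\tfrac1q\bigr)t.
\]

All slices are normalized, so a subsequence of these geodesics converges in $L^1_{\mathrm{loc}}(X\times(\D\setminus\{0\}))$ to invariant $\theta_i$-psh functions $\Phi_i\leq0$. Being bounded above, these extend across $\tau=0$. By Fubini's theorem, along a further subsequence $\phi^q_t\to\phi_t$ in $L^1(X)$ for almost every $t$. For such $t$, Lemma \ref{lemma:MT} applied to $\sE_t$ gives the assertion.
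\end{proof}

\section{On the existence of coupled K\"ahler--Einstein metrics}\label{section:cKE}

In this section we prove Theorem \ref{theorem:analytic}. We use the Ohsawa--Takegoshi theorem in the following standard form. For a $\theta_i$-psh function $\Phi$ on $X\times\D$ and a holomorphic section $f$ of $mL_i$ over $X\times\D$, put
\[
\|f\|_\Phi^2:=\int_{X\times\D}|f|^2e^{-(m-a)\Phi}\,d\mu\wedge dd^c|\tau|^2,
\]
where $a$ is the constant of the next lemma.

\begin{lemma}[{cf.\ \cite{Dem}}]\label{lemma:OT}
There are constants $a>0$ and $B_m>0$ $(m>a)$, independent of $\Phi$, with the following property. If $m>a$, $y\in X\times\{|\tau|\leq1/2\}$ and $\Phi(y)>-\infty$, then some $f$ as above satisfies $|f(y)|^2=e^{(m-a)\Phi(y)}$ and $\|f\|_\Phi\leq B_m$.
\end{lemma}

\begin{proof}
Choose, uniformly in $y$, a ball with coordinates $z$ centered at $y$, and a cut-off function $\chi$ on it equal to $1$ near $y$. Put $\Theta:=\theta_i+dd^c|\tau|^2$, and fix $a$ with $a\Theta+(n+1)dd^c(\chi\log|z|^2)\geq\Theta$ for all $y$ and $i$. The Ohsawa--Takegoshi theorem gives a section $f_0$ on the ball with the required value at $y$ and uniformly bounded norm.

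Now apply the H\"ormander--Demailly estimate on the weakly pseudoconvex K\"ahler manifold $X\times\D$, with the weight
\[
(m-a)\Phi+a|\tau|^2+(n+1)\chi\log|z|^2.
\]
Since $\Ric\mu>0$, the total curvature is at least $\Theta$. We obtain a solution of $\bar\partial f_1=\bar\partial(\chi f_0)$ with uniformly bounded weighted norm. The pole of the weight forces $f_1(y)=0$. Take $f:=\chi f_0-f_1$.
\end{proof}

\begin{thm}\label{theorem:coercive}
$(X;\{L_i\})$ is stable if and only if $\rD$ is coercive.
\end{thm}

\begin{proof}
By Lemma \ref{lemma:slope}(1), \eqref{eq:coercive} implies \eqref{eq:stable}, so coercivity implies stability.

Conversely, assume that $\acp=0$ and \eqref{eq:stable} holds, but that $\rD$ is not coercive. Let $\Phi_i$ and $\phi_t$ be as in Proposition \ref{proposition:ray}. For every $m>a$ we shall construct a configuration with
\begin{equation}\label{eq:goal}
\bE\geq-1,\qquad\bM\geq0,\qquad\bL\leq-1+\frac{(k+a)C_2}{m},
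\end{equation}
where $C_2$ is the constant in \eqref{eq:MT}. For large $m$ this contradicts \eqref{eq:stable}.

\smallskip
\emph{Step 1: the configuration.} For $l\in\Z_{\geq0}$, let
\[
V^i_l:=\{s\in R^i_m\mid\|\tau^ls\|_{\Phi_i}<\infty\}.
\]
These subspaces increase with $l$. They are $\T_r$-invariant, hence $\T$-invariant. By \eqref{eq:MT} and \eqref{eq:ray}, $\int_Xe^{-(m-a)\phi_{i,t}}d\mu\leq e^{C_m(1+t)}$ for almost every $t$, so $V^i_l=R^i_m$ for $l\gg0$. Choose a basis $(s_{ij})_j$ of eigensections compatible with this flag, and let $l_{ij}$ be the least $l$ with $s_{ij}\in V^i_l$. We take the configuration presented by $(s_{ij},-l_{ij})$, and let $\psi_t$ be its path \eqref{eq:FS}. Thus
\[
e^{m\psi_{i,t}}=\sum_j|\tau^{l_{ij}}s_{ij}|^2.
\]

\smallskip
\emph{Step 2: the bounds for $\bE$ and $\bM$.} In this step, $C$ denotes constants independent of $y$ and $t$. Let $f$ be given by Lemma \ref{lemma:OT} for $\Phi_i$ and a point $y$. Expand $f=\sum_{l\geq0}\tau^lf_l$ with $f_l\in R^i_m$. By rotation invariance, $\|f\|^2_{\Phi_i}=\sum_l\|\tau^lf_l\|^2_{\Phi_i}$, so $f_l\in V^i_l$. Hence
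\[
f=\sum_jb_j(\tau)\,\tau^{l_{ij}}s_{ij}
\]
with $b_j$ holomorphic on $\D$. As $\Phi_i\leq0$, the unweighted $L^2$-norm of $f$ is at most $B_m$, and so $|b_j|\leq C$ on $\{|\tau|\leq1/2\}$. Evaluating at $y$, and letting $y$ vary, we obtain
\[
m\phi_{i,t}\leq(m-a)\phi_{i,t}\leq m\psi_{i,t}+C\qquad(t\geq\log4).
\]
By monotonicity and \eqref{eq:ray}, $\rE(\psi_t)\geq-t-C$ and $\rM(\psi_t)\geq-C$ for almost every such $t$. Lemma \ref{lemma:slope}(1) gives $\bE\geq-1$ and $\bM\geq0$.

\smallskip
\emph{Step 3: the bound for $\bL$.} The finiteness of the norms $\|\tau^{l_{ij}}s_{ij}\|_{\Phi_i}$ means that
\[
\int_0^\infty e^{-t}\Bigl(\sum_i\int_Xe^{m\psi_{i,t}-(m-a)\phi_{i,t}}d\mu\Bigr)dt<\infty.
\]
So there are arbitrarily large $t$ for which the conclusion of Proposition \ref{proposition:ray} holds and
\begin{equation}\label{eq:good}
\log\int_Xe^{m\psi_{i,t}-(m-a)\phi_{i,t}}d\mu\leq t\qquad(1\leq i\leq k).
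\end{equation}
Fix such a $t$. Put $u:=\sum_i\phi_{i,t}$ and $w:=\sum_i\psi_{i,t}$. Consider the probability measure $\nu:=e^{\rL(\phi_t)-u}\mu$. Its density is in $L^2$, so $K:=-\int_Xu\,d\nu$ is finite. Since $\rL(\phi_t)\leq-t$, Jensen's inequality gives, for every $F\in L^1(\nu)$,
\[
\int_XF\,d\nu\leq\log\int_Xe^Fd\mu+K-t.
\]
We apply this three times.
\begin{itemize}
\item With $F=-2u$, \eqref{eq:MT} gives $K\leq C_2(1+t)$.
\item With $F=m\psi_{i,t}-(m-a)\phi_{i,t}$, \eqref{eq:good} and summation over $i$ give $m\int_Xw\,d\nu+(m-a)K\leq kK$.
\item With $F=-w$, we get $\rL(\psi_t)\leq-t+K+\int_Xw\,d\nu$.
\end{itemize}
Together these yield
\[
\rL(\psi_t)\leq-t+\frac{k+a}{m}K\leq-t+\frac{(k+a)C_2}{m}(1+t).
\]
Dividing by $t$ and using Lemma \ref{lemma:slope}(1), we complete the proof of \eqref{eq:goal}.
\end{proof}

It remains to relate coercivity to cKE metrics.

\begin{thm}[{\cite[Theorems 2.9 and 1.5, Corollary 1.6]{HWN}}]\label{theorem:HWN}
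\leavevmode
\begin{enumerate}
\item If $\phi\in\sE$ satisfies $\MA_i(\phi_i)=e^{\rL(\phi)-\sum_j\phi_j}\mu$ for all $i$, then $\phi$ is smooth and $(\theta_i+dd^c\phi_i)_i$ is a cKE metric.
\item Any two cKE metrics in the same classes differ by an element of $\Aut_0(X)$.
\item If a cKE metric exists, then $\Aut_0(X)$ is reductive.
\end{enumerate}
\end{thm}

\begin{lemma}[{cf.\ \cite{BBGZ,HWN}}]\label{lemma:minimizer}
Every minimizer $\phi$ of $\rD$ on $\sE$ defines a $\T_r$-invariant cKE metric.
\end{lemma}

\begin{proof}
Fix $i$ and a continuous $\T_r$-invariant function $f$. For $x\in\R$, let $\phi^x$ and $\tilde\phi^x$ be obtained from $\phi$ by replacing $\phi_i$ with $\phi_i+xf$ and with $P_i(\phi_i+xf)$ respectively. Then $\tilde\phi^x\in\sE$ and $\tilde\phi^x\leq\phi^x$, so
\[
\rL(\phi^x)-\rE(\tilde\phi^x)\geq\rD(\tilde\phi^x)\geq\rD(\phi),
\]
with equality at $x=0$. By \cite[Lemma 4.2]{BBGZ}, $\rE_i(P_i(\phi_i+xf))$ has derivative $\int_Xf\MA_i(\phi_i)$ at $x=0$. Hence $f$ has the same integral against $\MA_i(\phi_i)$ and $e^{\rL(\phi)-\sum_j\phi_j}\mu$. Both measures are $\T_r$-invariant, so they are equal. Now apply Theorem \ref{theorem:HWN}(1).
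\end{proof}

\begin{lemma}\label{lemma:orbits}
The $\T_r$-invariant cKE metrics in $(c_1(L_i))_i$ form finitely many $\T$-orbits.
\end{lemma}

\begin{proof}
Let $\omega$ be one of them, and let $H$ be its stabilizer in $G:=\Aut_0(X)$. The group $H$ is compact. Since the Zariski closure of a compact torus in $G$ is an algebraic torus, $\T_r$ is a maximal torus of $H$.

Any other such metric is $\rho^*\omega$ for some $\rho\in G$, and its invariance means that $\rho\T_r\rho^{-1}\subset H$. Maximal tori of $H$ are conjugate. So after multiplying $\rho$ on the left by an element of $H$, which does not change $\rho^*\omega$, we may assume that $\rho$ normalizes $\T_r$, and hence $\T$. As $G$ is reductive, $\T$ has finite index in its normalizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:analytic}]
Assume stability. By Theorem \ref{theorem:coercive}, $\rD$ is coercive. It is invariant under $\T$ and constants, so it has a minimizing sequence of centered elements. On these, \eqref{eq:coercive} gives $\rD\geq-\varepsilon(1+\rE)-C$. The sequence therefore lies in some $\sE_c$. By Lemma \ref{lemma:MT}, $\rD$ attains its minimum, and Lemma \ref{lemma:minimizer} gives a $\T_r$-invariant cKE metric.

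Conversely, assume that such a metric exists, and take it as the reference $(\theta_i)_i$. Then $\MA_i(0)=\mu$ for all $i$, so $\rE(\phi)\leq\int_X\sum_i\phi_i\,d\mu$ by concavity. Let $\phi\in\sE$ be bounded, let $(\phi_t)_{0\leq t\leq1}$ be the geodesic from $0$ to $\phi$, and put $u_t:=\sum_i\phi_{i,t}$. Since $u_t=O(t)$ uniformly, \eqref{eq:geodesic} gives
\[
t\rD(\phi)\geq\rD(\phi_t)\geq-\log\int_Xe^{-u_t}d\mu-\int_Xu_t\,d\mu=O(t^2).
\]
Letting $t\to0$, and then passing to decreasing limits in $\phi$, we get $\rD\geq0$ on $\sE$. In particular $\acp=0$, by Lemma \ref{lemma:slope}(2).

Suppose that $\rD$ is not coercive, and now let $\phi_t$ be as in Proposition \ref{proposition:ray}. By \eqref{eq:ray} and $\rD\geq0$, for almost every $t$ we have $\rL(\phi_t)=\rE(\phi_t)=-t$. So $\phi_t$ minimizes $\rD$, and $(\rM-\rE)(\phi_t)\geq t-1$. But $\rM-\rE$ is invariant under $\T$ and constants, so by Lemmas \ref{lemma:minimizer} and \ref{lemma:orbits} it takes only finitely many values on the minimizers. This contradiction shows that $\rD$ is coercive, and stability follows from Theorem \ref{theorem:coercive}.
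\end{proof}

Theorem \ref{theorem:main} is the combination of Theorem \ref{theorem:analytic} and the case $\Delta=0$ of Theorem \ref{theorem:algebraic}.

\end{document}
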